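\documentclass[11pt]{amsart}
\usepackage{amssymb,esint,hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\title{Flows, Reverse H\"older Inequalities, and Sobolev Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le p<n$ and $q=np/(n-p)$. Muckenhoupt and Wheeden, and later David and Semmes, found sufficient conditions on a weight $\omega$ for the Sobolev inequality $\|\omega f\|_q\lesssim\|\omega\nabla f\|_p$. We give a necessary and sufficient condition on cubes, valid for arbitrary weights on arbitrary open sets. For $p>1$ it is the reverse H\"older inequality
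\[
\sup_Q\fint_Q\Big(\frac{\omega(x)}{\omega_{l(Q)}(x)}\Big)^q\,dx<\infty,
\]
where $1/\omega_r(x)$ is the least cost of a unit flow from $x$ to distance $r$. For $p=1$ one adds Hardy's inequality at each point. In particular, we characterize the critical Hardy--Sobolev inequality with weights $\dist(\cdot,E)^\beta$ without any porosity assumption on $E$, and we show that median porosity is not necessary for it. The fractional inequality is characterized by an explicit reverse H\"older inequality with tails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quick overview}

Let $n\ge2$, $1\le p<n$ and $q=np/(n-p)$. The subject of this paper is the one-weight Sobolev inequality
\begin{equation}\label{eq:S}
\|\omega f\|_q\le S\,\|\omega\nabla f\|_p,\qquad f\in C_c^\infty(\Omega),
\end{equation}
on an open set $\Omega\subset\R^n$. With $w=\omega^q$, this is the Sobolev inequality of the conformal metric $w^{2/n}|dx|^2$, and the case $p=1$ is its isoperimetric inequality. If $E$ is closed, $d=\dist(\cdot,E)$ and $\omega=d^{\beta/p}$, it is the critical Hardy--Sobolev inequality
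\begin{equation}\label{eq:HS}
\Big(\int|f|^q\,d^{\beta q/p}\,dx\Big)^{1/q}\le S\Big(\int|\nabla f|^p\,d^{\beta}\,dx\Big)^{1/p}.
\end{equation}

There are two classical sufficient conditions for \eqref{eq:S}. Muckenhoupt and Wheeden \cite{MW} obtained it for the weights for which the Riesz potential is bounded. David and Semmes \cite{DS} obtained it when $w$ is a strong $A_\infty$ weight. Both conditions imply that $w$ is doubling, which \eqref{eq:S} does not. The problem of describing all admissible $w$ was raised again by Bortz, Moen, Olivo, P\'erez and Rela \cite{BMOPR}, who call this class $\mc W_p$.

For distance weights, the conditions of Lehrb\"ack and V\"ah\"akangas \cite{LV} and of Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{DILTV} are tied to porosity of $E$. Pasquariello and Uriarte-Tuero \cite{PU} went beyond porosity. Extending \cite{ALMV}, they showed that $\log d\in BMO$ exactly when $E$ is \emph{median porous} (see also \cite{GV}). For such sets they gave a sufficient condition and a different necessary condition for \eqref{eq:HS}, and they identified median porosity as the apparent limit of the $A_p$ method. Maldonado and Soria \cite{MS} have since treated weights of mixed homogeneity for bounded median porous sets.

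Here we remove the side conditions. The main results are the following.
\begin{enumerate}
\item We characterize \eqref{eq:S} by a condition on cubes, for all $1\le p<n$, all open sets and all weights (Theorem \ref{thm:main}). This covers \eqref{eq:HS} for every closed set (Corollary \ref{cor:dist}).
\item We show that distance weights can imitate general weights. As a result, median porosity is not necessary for \eqref{eq:HS}, and the necessary condition of \cite{PU} is not sufficient (Theorem \ref{thm:imitate}).
\item We characterize the critical fractional inequality by an explicit integral condition (Theorem \ref{thm:frac}).
\end{enumerate}

\subsection*{More detailed overview}

A \emph{weight} on $\Omega$ is a nonnegative function $\omega\in L^q_{loc}(\Omega)$, extended by zero outside $\Omega$. It may vanish on a set of positive measure.

\begin{question}\label{que}
Which weights satisfy \eqref{eq:S}? In particular, for which $E$ and $\beta$ does \eqref{eq:HS} hold?
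\end{question}

Take $\Omega=\R^n$ for a moment. Testing on a bump function, as in \cite{LV}, gives the necessary condition
\begin{equation}\label{eq:RH}
\Big(\fint_Q\omega^q\Big)^{1/q}\lesssim\Big(\fint_{3Q}\omega^p\Big)^{1/p}.
\end{equation}
The sufficient condition of Muckenhoupt and Wheeden, for $p>1$, is
\begin{equation}\label{eq:MW}
\Big(\fint_Q\omega^q\Big)^{1/q}\lesssim\Big(\fint_Q\omega^{-p'}\Big)^{-1/p'}.
\end{equation}
If $\omega^p$ is viewed as a conductivity, the right-hand sides are the arithmetic and harmonic means that bound the effective conductivity of a medium from above and below. This suggests using an effective conductivity itself. Fix once and for all an exponent
\[
n-p<\gamma<n.
\]

\begin{definition}
For $x\in\Omega$ and $r>0$, put
\[
k_{x,r}(y)=r^{1-n/p}\Big(\frac r{|x-y|}\Big)^{\gamma/p}\omega(y).
\]
The \emph{effective weight} at the point $x$ and the scale $r$ is
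\[
\omega_r(x)=\inf\big\{\|k_{x,r}\nabla f\|_p:\ f\in\Lip_c(\Omega\cap B(x,r)),\ f(x)=1\big\}.
\]
With the convention $0/0=0$, we set
\[
[\omega]=\sup_{Q\subset\R^n}\Big(\frac1{|Q|}\int_{Q\cap\Omega}\Big(\frac{\omega(x)}{\omega_{l(Q)}(x)}\Big)^q\,dx\Big)^{1/q}.
\]
\end{definition}

When $\omega\equiv1$ on $\R^n$, the effective weight is a positive constant. Our answer to Question \ref{que} is

\begin{theorem}\label{thm:main}
Let $\omega$ be a weight on an open set $\Omega\subset\R^n$.
\begin{enumerate}
\item If $1<p<n$, then \eqref{eq:S} holds if and only if $[\omega]<\infty$.
\item If $p=1$, then \eqref{eq:S} holds if and only if $[\omega]<\infty$ and there is $K<\infty$ such that
\begin{equation}\label{eq:H}
\Big\|\frac{\omega f}{|\cdot-z|}\Big\|_p\le K\|\omega\nabla f\|_p\qquad\text{for all }z\in\R^n,\ f\in C_c^\infty(\Omega).
\end{equation}
\end{enumerate}
The constants depend only on each other and on $n,p,\gamma$.
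\end{theorem}

In particular, the finiteness of $[\omega]$ does not depend on $\gamma$ when $p>1$. Condition \eqref{eq:H} cannot be dropped when $p=1$ (Remark \ref{rem:p1}).

The effective weight has a geometric description. By duality, for almost every $x$,
\begin{equation}\label{eq:flow}
\frac1{\omega_r(x)}=\inf\big\{\|X/k_{x,r}\|_{p'}:\ \Div X=\delta_x\text{ in }\Omega\cap B(x,r)\big\}.
\end{equation}
The vector fields $X$ are the unit flows from $x$ to the boundary of $\Omega\cap B(x,r)$. The flow along straight rays leads to the Riesz potential and to \eqref{eq:MW}. Theorem \ref{thm:main} thus says that a condition of Muckenhoupt--Wheeden type becomes \emph{necessary} once the rays are allowed to bend. Whenever \eqref{eq:S} is true and $p>1$, it can be proved by exhibiting one flow for each point and scale.

\begin{corollary}\label{cor:dist}
Let $E\subset\R^n$ be nonempty and closed, let $\beta\in\R$ and $1<p<n$, and let $\Omega$ be $\R^n$ or $\R^n\setminus E$. Suppose that $d^\beta\in L^1_{loc}(\Omega)$. Then \eqref{eq:HS} holds for all $f\in C_c^\infty(\Omega)$ if and only if $d^{\beta q/p}\in L^1_{loc}(\Omega)$ and $[d^{\beta/p}]<\infty$.
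\end{corollary}

This criterion involves a convex minimization problem at each point, so it is less explicit than a count of the holes of $E$. The next theorem explains why: the problem for distance weights is as hard as the general one. Here $\mathrm{Mu}_\infty(E)$ is the Muckenhoupt exponent of \cite{PU}.

\begin{theorem}\label{thm:imitate}
Let $\Omega=\R^n$.
\begin{enumerate}
\item For every Lipschitz function $h:\R^n\to(0,\infty)$ there is a closed discrete set $E$ with the following property. For all $1\le p<n$ and $\beta>p-n$, the best constants $S_1,S_2\in(0,\infty]$ in \eqref{eq:S} for the weights $d^{\beta/p}$ and $h^{\beta/p}$ satisfy $1+S_1\approx_{n,p,\beta}1+S_2$.
\item There is a set $E$ that is not median porous and satisfies \eqref{eq:HS} for all $1\le p<n$ and $\beta>p-n$.
\item For all $1\le p<n$ and $p-n<\beta<0$, there is a median porous set $E$ with $\mathrm{Mu}_\infty(E)>-\beta q/p$ for which \eqref{eq:HS} fails.
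\end{enumerate}
\end{theorem}

If $\beta\ne0$, part (1) applies to every smooth positive weight that is constant outside a compact set. The inequality in part (3) is the necessary condition of \cite[Theorem 10.12]{PU}.

The obstruction in part (3) is a thin wall on which the weight is small. Nonlocal energies jump over such walls, and for them the answer is explicit. For $0<s<1$ and $1\le t<\infty$, let
\[
Df(y)=\Big(\int_{\R^n}\frac{|f(y)-f(z)|^t}{|y-z|^{n+st}}\,dz\Big)^{1/t},\qquad
\tau_Q(y)=\frac{l(Q)^{n/t}}{(l(Q)+|y-x_Q|)^{n/t+s}},
\]
where $x_Q$ is the center of $Q$.

\begin{theorem}\label{thm:frac}
Let $0<s<1$, $1\le p<n/s$, $q_s=np/(n-sp)$ and $1\le t<q_s$. Let $0\le\omega\in L^{q_s}_{loc}(\R^n)$. Then
\[
\|\omega f\|_{q_s}\lesssim\|\omega\,Df\|_p\qquad\text{for all }f\in C_c^\infty(\R^n)
\]
if and only if
\begin{equation}\label{eq:tails}
\|\omega\|_{L^{q_s}(Q)}\lesssim\|\omega\,\tau_Q\|_p\qquad\text{for all cubes }Q.
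\end{equation}
\end{theorem}

The range $t<q_s$ is exactly the one in which $Df\in L^p$ for nonzero test functions. It includes the Gagliardo seminorm $t=p$.

\subsection*{Outline of the article}
Section \ref{sec:prelim} collects notation and two lemmas, and Section \ref{sec:compare} relates the results to earlier work. The two directions of Theorem \ref{thm:main} are proved in Sections \ref{sec:nec} and \ref{sec:suff}. Distance functions are treated in Section \ref{sec:dist}, and the fractional inequality in Section \ref{sec:frac}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Cubes are half-open, with sides parallel to the axes. We write $l(Q)$ for the side length, $cQ$ for the concentric dilate, and $\ang{u}_Q=\fint_Qu$. The standard dyadic lattice is $\mc D$, and $\mc D_k(Q_0)$ is the family of dyadic subcubes of $Q_0$ of side $2^{-k}l(Q_0)$. The space $\Lip_c(U)$ consists of the Lipschitz functions with compact support in $U$. By mollification and Fatou's lemma, \eqref{eq:S} and \eqref{eq:H} extend from $C_c^\infty(\Omega)$ to $\Lip_c(\Omega)$. We put
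\[
\sigma=\frac qp=\frac n{n-p}>1,
\]
and we often use H\"older's inequality with $1/p=1/q+1/n$.

\subsection{Effective Weights}

\begin{lemma}\label{lem:meas}
There are a set $\Omega_0\subset\Omega$ of full measure and a countable family $\mc F\subset C_c^\infty(\Omega)$ such that, for $x\in\Omega_0$ and $r>0$,
\[
\frac1{\omega_r(x)}=\sup\big\{|f(x)|:\ f\in\mc F,\ \supp f\subset B(x,r),\ \|k_{x,r}\nabla f\|_p\le1\big\}.
\]
In particular $\omega_r$ is measurable. Formula \eqref{eq:flow} holds for $x\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the set of $x$ for which $\omega^p|x-\cdot|^{-\gamma}\in L^1_{loc}(\Omega)$. It has full measure by Tonelli's theorem, since $\gamma<n$. For each finite union $F\subset\Omega$ of closed dyadic cubes, choose a countable $C^1$-dense set of smooth functions supported in $F$. Let $\mc F$ be the union of these sets.

By homogeneity, $1/\omega_r(x)$ is the supremum of $|f(x)|$ over $f\in\Lip_c(\Omega\cap B(x,r))$ with $\|k_{x,r}\nabla f\|_p<1$. Such an $f$ is a uniform limit of members of $\mc F$ supported in one compact subset of $\Omega\cap B(x,r)$, whose gradients converge boundedly almost everywhere. Dominated convergence gives the first assertion.

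If $\Div X=\delta_x$, then $|f(x)|=|\int X\cdot\nabla f|\le\|X/k_{x,r}\|_{p'}\|k_{x,r}\nabla f\|_p$ for smooth $f$. Conversely, if $\omega_r(x)>0$, the functional $k_{x,r}\nabla f\mapsto f(x)$ has norm $1/\omega_r(x)$ on a subspace of $L^p(\R^n;\R^n)$. By Hahn--Banach it is represented by some $Y\in L^{p'}$ of the same norm, and we take $X=-k_{x,r}Y$.
\end{proof}

\subsection{Hardy's Inequality}

\begin{lemma}\label{lem:hardy}
Inequality \eqref{eq:H} holds in each of the following cases.
\begin{enumerate}
\item The Sobolev inequality \eqref{eq:S} holds.
\item We have $p>1$, and $\|\omega f\|_{L^p(B)}\le Cr\|\omega\nabla f\|_p$ for all balls $B$ of radius $r$ and all $f\in\Lip_c(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$, $\epsilon>0$ and an integer $m\ge1$. Put $\rho(y)=\epsilon+|y-z|$ and $A_i=\{mi\le\log_2\rho<m(i+1)\}$. Let $\phi_i$ be the piecewise linear function of $\log_2\rho$ that equals $1$ on $A_i$ and vanishes off $A_{i-1}\cup A_i\cup A_{i+1}$. Then $|\nabla\phi_i|\le2/(m\rho)$. We have
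\[
\int_{A_i}(\omega|f|)^p\rho^{-p}\lesssim m^a\,\|\omega\nabla(f\phi_i)\|_p^p,
\]
with $a=p/n$ in case (1) and $a=1$ in case (2). In case (1) this follows from H\"older's inequality and $\int_{A_i}\rho^{-n}\lesssim m$. In case (2) it follows by splitting $A_i$ into $m$ dyadic shells. Summing over $i$,
\[
\|\omega f/\rho\|_p^p\lesssim m^a\|\omega\nabla f\|_p^p+m^{a-p}\|\omega f/\rho\|_p^p.
\]
In both cases $a<p$, so the last term, which is finite, is absorbed for large $m$. Now let $\epsilon\to0$.
\end{proof}

\section{Comparison to Previous Work}\label{sec:compare}

Let $\Omega=\R^n$. A cutoff function gives $\omega_r(x)^p\lesssim\fint_{B(x,r)}\omega^p$, so $[\omega]<\infty$ implies \eqref{eq:RH}. For $p>1$ and $\gamma=n-1$, the radial flow $X=c_n(y-x)|y-x|^{-n}$ in \eqref{eq:flow} gives
\[
\omega_r(x)^{-p'}\lesssim\sum_{k\ge0}2^{-k}\fint_{B(x,2^{-k}r)}\omega^{-p'}.
\]
If \eqref{eq:MW} holds, then $\omega(x)^{p'}\fint_{B(x,\rho)}\omega^{-p'}$ has bounded $L^{q/p'}$ averages over cubes of side at least $\rho$, and so $[\omega]<\infty$. Thus Theorem \ref{thm:main} contains the two conditions on which the first-order results of \cite{PU} rest.

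Maz'ya \cite{Maz} showed that \eqref{eq:S} is equivalent to its restriction to capacity test functions: $\|\omega\|_{L^q(F)}\lesssim\|\omega\nabla f\|_p$ whenever $f\ge1$ on the compact set $F$. This criterion ranges over all compact sets, and it cannot be restricted to balls. For example, let $p<n-1$ and let $\omega$ be the indicator of $\{|x_n|<1\}\cup\{|x_n|>2\}$. Large balls pass the test by the Sobolev inequality in half-spaces. Small balls pass it too, by Hardy's inequality in $x_1,\dots,x_{n-1}$ and the local Sobolev inequality in the slab. However, a bump of width $R$ on the slab makes the two sides of \eqref{eq:S} comparable to $R^{(n-1)/q}$ and $R^{(n-1)/p-1}$, so \eqref{eq:S} fails.

For $p=2$, Carron \cite{Car} characterized the Sobolev inequality on a complete manifold by the volume of the level sets of the Green function. That argument is linear. Pointwise estimates and curve families weighted by Riesz kernels are known to characterize the Poincar\'e inequality in doubling spaces, by work of Heinonen and Koskela \cite{HK} and Keith \cite{Kei}, and our definition of $\omega_r$ is modelled on theirs. There the estimates come from telescoping over balls. This is not available here, since $\omega$ may be non-doubling and $\{\omega>0\}$ may be disconnected at every scale. The main new step is the selection argument of Section \ref{sec:nec}, which replaces it.

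In Section \ref{sec:suff} we use the absorption mechanism of Gehring's lemma \cite{Geh}, and the familiar perturbation of Hardy's inequality by small powers (compare \cite{KZ}). The proof of Theorem \ref{thm:imitate}(1) is a discretization in the spirit of Kanai \cite{Kan}. Conditions with tails like \eqref{eq:tails} appear in Muckenhoupt's classes $C_p$ \cite{Muc} and in \cite{ABES}. Sufficient conditions for weighted fractional inequalities are given in \cite{DILTV,PU,LW}.

\begin{remark}\label{rem:p1}
Let $p=1$, $\Omega=\R^n\setminus\{0\}$ and $\omega=|x|^{1-n}$. Functions equal to $1$ on $\{1<|x|<R\}$ show that \eqref{eq:S} fails. On the other hand, $f(0)=0$ for $f\in\Lip_c(\Omega)$, so
\[
\omega(x)|f(x)|\lesssim|x|^{1-n}\int_{B(0,2|x|)}|\nabla f|\big(|x-y|^{1-n}+|y|^{1-n}\big)\,dy\lesssim\int\frac{\omega|\nabla f|}{|x-y|^{n-1}}\,dy.
\]
If $\supp f\subset B(x,r)$, the last integral is at most $\|k_{x,r}\nabla f\|_1$. Hence $\omega\lesssim\omega_r$ and $[\omega]<\infty$.
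\end{remark}

\section{Proof of Theorem \ref{thm:main}: Necessity}\label{sec:nec}

Assume \eqref{eq:S}, with $S\ge1$. Then \eqref{eq:H} holds by Lemma \ref{lem:hardy}, and we prove that
\begin{equation}\label{eq:nec}
[\omega]\lesssim S^{2n+1}.
\end{equation}
Constants in this section depend only on $n,p,\gamma$. Both $S$ and $[\omega]$ are invariant under translations and dilations, so it suffices to treat $Q_0=[0,1)^n$.

The difficulty is that each point $x$ has its own test function, while \eqref{eq:S} controls one function at a time. We will pass from small cubes to large ones, discarding test functions at a summable cost, until boundedly many are left.

Call $f$ \emph{admissible at} $x$ if $0\le f\in\Lip_c(\Omega\cap B(x,1))$ and $\|k_{x,1}\nabla f\|_p\le1$. For a finite family $\{f_i\}_{i\in I}$ write $f_I=\max_{i\in I}f_i$, with $f_\emptyset=0$.

\begin{lemma}\label{lem:prune}
There is a constant $C_1$ such that the following holds with $N_k=\lceil C_1S^n(k+1)\rceil$. Let $Q\in\mc D_k(Q_0)$, let $\#I>N_k$, and suppose that each $f_i$, $i\in I$, is admissible at some point of $Q$. Then there is $i\in I$ with
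\[
\|\omega(f_I-f_{I\setminus\{i\}})\|_{L^q(Q)}\lesssim S\,(\#I)\,2^{-k\gamma/p}.
\]
\end{lemma}

\begin{proof}
Put $\theta(y)=(2^{-k}+|y-x_Q|)^{-\gamma/p}$. For $x\in Q$ we have $\theta(y)\lesssim|x-y|^{-\gamma/p}$, so admissibility gives
\[
\|\omega\theta\nabla f_j\|_p\lesssim1\qquad(j\in I).
\]
All the $f_j$ are supported in $B^*=B(x_Q,1+\sqrt n)$, and
\[
\int_{B^*}|\nabla\log\theta|^n\le C(k+1).
\]

Let $g_i=f_I-f_{I\setminus\{i\}}=(f_i-f_{I\setminus\{i\}})_+\in\Lip_c(\Omega)$. On $\{g_i>0\}$ the function $f_i$ is strictly larger than all the others. These sets are therefore pairwise disjoint. Taking $C_1=2^nC$, we find an index $i$ with
\[
\int_{\{g_i>0\}}|\nabla\log\theta|^n\le\frac{C(k+1)}{\#I}\le(2S)^{-n}.
\]
Apply \eqref{eq:S} to $\theta g_i$ and use H\"older's inequality:
\[
\|\omega\theta g_i\|_q\le S\|\omega\theta\nabla g_i\|_p+S\|\omega\theta g_i\nabla\log\theta\|_p\le S\|\omega\theta\nabla g_i\|_p+\tfrac12\|\omega\theta g_i\|_q.
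\]
The last term is finite and can be absorbed. Since $|\nabla g_i|\le\sum_{j\in I}|\nabla f_j|$ almost everywhere, we get $\|\omega\theta g_i\|_q\lesssim S\,\#I$. Finally, $\theta\gtrsim2^{k\gamma/p}$ on $Q$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:nec}]
Let $f_1,f_2,\dots$ be the absolute values of the members of $\mc F$. Let $A_i$ be the measurable set of points of $Q_0\cap\Omega_0$ at which $f_i$ is admissible. By Lemma \ref{lem:meas}, $1/\omega_1=\sup_if_i\chi_{A_i}$ almost everywhere on $Q_0\cap\Omega$. By monotone convergence it suffices to bound $\|\omega F\|_q$, where $F=\max_{i\le M}f_i\chi_{A_i}$, independently of $M$.

Choose $k_0$ with $N_{k_0}\ge M$. For $Q\in\mc D_k(Q_0)$, $0\le k\le k_0$, we define a set $I_Q$ of at most $N_k$ indices $i$, each with $A_i\cap Q\ne\emptyset$. For $k=k_0$ we take all $i\le M$ with $A_i\cap Q\neq\emptyset$. For $k<k_0$, let $J_Q$ be the union of the sets $I_{Q'}$ over the children $Q'$ of $Q$, so that $\#J_Q\le2^nN_{k+1}$. Using Lemma \ref{lem:prune}, delete indices from $J_Q$ one at a time until at most $N_k$ remain, and call the result $I_Q$. Adding the errors,
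\begin{equation}\label{eq:err}
\|\omega(f_{J_Q}-f_{I_Q})\|_{L^q(Q)}\lesssim SN_{k+1}^2\,2^{-k\gamma/p}.
\end{equation}

Put $F_k=\sum_{Q\in\mc D_k(Q_0)}f_{I_Q}\chi_Q$. Then $F\le F_{k_0}$, and $F_{k+1}\le f_{J_Q}$ on each $Q\in\mc D_k(Q_0)$. We sum the $q$th powers of \eqref{eq:err} over these $2^{kn}$ cubes. As $n/q=(n-p)/p$, this gives
\[
\|\omega(F_{k+1}-F_k)_+\|_q\lesssim S^{2n+1}(k+2)^2\,2^{-k(\gamma-n+p)/p}.
\]
The right-hand side is summable in $k$ because $\gamma>n-p$. At the top level, each $f_i$ with $i\in I_{Q_0}$ satisfies $\|\omega\nabla f_i\|_p\le1$, so \eqref{eq:S} gives $\|\omega F_0\|_q\le N_0S$. Therefore $\|\omega F\|_q\lesssim S^{2n+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Sufficiency}\label{sec:suff}

Assume that $[\omega]<\infty$ and, if $p=1$, that \eqref{eq:H} holds. Implicit constants may now depend on $[\omega]$, and on $K$ if $p=1$. Fix $f\in\Lip_c(\Omega)$ and put
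\[
u=(\omega|f|)^p,\qquad d\mu=(\omega|\nabla f|)^p\,dx,\qquad a(Q)=l(Q)^{-p}\int_{3Q}u.
\]
Then $u\in L^1\cap L^\sigma$, and we must show that $\|u\|_\sigma\lesssim\mu(\R^n)$. We first reduce $\|u\|_\sigma^\sigma$ to a sum over cubes on which $\mu$ is large. Then we count those cubes.

\subsection{A Stopping Time Estimate}

For $j\in\Z$, let $\mc Q_j$ be the family of maximal cubes $Q\in\mc D$ with $\ang u_{3Q}>2^j$. These cubes cover $\{u>2^j\}$ up to a null set. Maximality gives
\begin{equation}\label{eq:stop}
2^j<\ang u_{3Q}\le2^{j+n},\qquad a(Q)^\sigma\approx_{n,p}2^{j\sigma}|Q|\qquad(Q\in\mc Q_j).
\end{equation}
Put $\psi_j=\int_{\{2^j<u\le2^{j+1}\}}u^\sigma$. The weak type $(1,1)$ bound for the maximal operator yields
\begin{equation}\label{eq:max}
2^{j\sigma}\sum_{Q\in\mc Q_j}|Q|\lesssim_n2^{j(\sigma-1)}\int_{\{u>2^{j-1}\}}u\le\sum_{i\ge j-1}2^{-(i-j)(\sigma-1)}\psi_i.
\end{equation}
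Given $\delta>0$, call $Q\in\mc D$ \emph{heavy} if $\mu(3Q)>\delta\,a(Q)$. Let $b_j$ be the sum of $a(Q)^\sigma$ over the heavy cubes in $\mc Q_j$.

\begin{proposition}\label{prop:gehring}
There are an integer $m\ge1$ and a number $\delta>0$, depending only on $n,p,\gamma,[\omega]$, such that
\[
\sum_j\eta_j\psi_j\lesssim\sum_j\eta_jb_j
\]
for every bounded positive sequence $(\eta_j)$ with $2^{-1/m}\le\eta_{j+1}/\eta_j\le2^{1/m}$.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n,p,\gamma$. Let $m$ be chosen below and put $\delta=2^{-m\sigma}$.

Fix $Q\in\mc Q_j$, and write $l=l(Q)$ and $H=\omega/\omega_l$. For $x\in Q\cap\Omega$, take a cutoff $\phi\in\Lip_c(B(x,l))$ with $0\le\phi\le1$, $\phi=1$ on $B(x,l/2)$ and $|\nabla\phi|\le4/l$. By definition, $\omega_l(x)|f(x)|\le\|k_{x,l}\nabla(f\phi)\|_p$. Since $B(x,l)\subset3Q$, it follows from \eqref{eq:stop} that almost everywhere on $Q\cap\Omega$
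\[
u\le CH^p(2^j+G),\qquad\text{where}\quad G(x)=l^{p-n}\int_{3Q}\Big(\frac l{|x-y|}\Big)^\gamma d\mu(y).
\]

Suppose that $Q$ is not heavy. Since $\gamma<n$, we have $\ang G_Q\le Cl^{p-n}\mu(3Q)\le C\delta2^j$. Thus $|Q\cap\{G>2^j\}|\le C\delta|Q|$, and
\[
\int_{Q\cap\{u\le2^{j+m}\}}u^\sigma\le C2^{j\sigma}\int_{Q\cap\Omega}H^q+C2^{(j+m)\sigma}\delta|Q|\le C(1+[\omega]^q)\,2^{j\sigma}|Q|.
\]
If $Q$ is heavy, the same integral is at most $2^{(j+m)\sigma}|Q|\le C2^{m\sigma}a(Q)^\sigma$. Summing over $\mc Q_j$ and using \eqref{eq:max},
\[
\sum_{i=j}^{j+m-1}\psi_i\le C(1+[\omega]^q)\sum_{i\ge j-1}2^{-(i-j)(\sigma-1)}\psi_i+C2^{m\sigma}b_j.
\]
Multiply by $\eta_j$ and sum over $j$. If $m\ge2/(\sigma-1)$, we obtain
\[
\frac m2\sum_i\eta_i\psi_i\le C(1+[\omega]^q)\sum_i\eta_i\psi_i+C2^{m\sigma}\sum_j\eta_jb_j.
\]
The sum $\sum\eta_i\psi_i$ is finite because $u\in L^\sigma$. It remains to take $m\ge4C(1+[\omega]^q)$.
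\end{proof}

From now on $m$ and $\delta$ are fixed.

\begin{corollary}\label{cor:weak}
For every ball $B$ of radius $r$ we have $\int_Bu\lesssim r^p\mu(\R^n)$. Moreover, \eqref{eq:H} holds.
\end{corollary}

\begin{proof}
By Vitali's covering lemma, the heavy cubes of $\mc Q_j$ contain a subfamily $\mc Q'$ with pairwise disjoint triples and with comparable total volume. By \eqref{eq:stop},
\[
b_j\lesssim\sum_{Q\in\mc Q'}a(Q)^\sigma\lesssim\sum_{Q\in\mc Q'}\mu(3Q)^\sigma\le\mu(\R^n)^\sigma.
\]
Proposition \ref{prop:gehring} with $\eta_j=2^{-|j-i|/m}$ now gives $\psi_i\lesssim\mu(\R^n)^\sigma$ for every $i$. Hence $\|u\|_{L^{\sigma,\infty}}\lesssim\mu(\R^n)$, and so $\int_Bu\lesssim|B|^{p/n}\mu(\R^n)$. As $f$ was arbitrary, Lemma \ref{lem:hardy}(2) gives \eqref{eq:H} for $p>1$. For $p=1$ it was assumed.
\end{proof}

\subsection{Counting Heavy Cubes}

If $\mu=0$, then $u=0$ by Corollary \ref{cor:weak}. So we normalize $\mu(\R^n)=1$, and then $a(Q)\lesssim1$ for all $Q$. The next lemma shows that when $a(Q)$ is large, $\mu$ gives mass to a thick annulus around each nearby point.

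\begin{lemma}\label{lem:annulus}
There are $\epsilon>0$ and $C_2$, independent of $f$, such that for all cubes $Q$, all $z\in5Q$ and all $L\ge1$,
\[
a(Q)\le C_2\Big(\mu\big(B(z,Ll(Q))\setminus B(z,l(Q)/L)\big)+L^{-\epsilon}\Big).
\]
\end{lemma}

\begin{proof}
Let $K\ge1$ be a constant in \eqref{eq:H}, and put $\epsilon=1/(2K)$ and $l=l(Q)$. The function
\[
\zeta(y)=\max\Big\{\frac1L,\ \min\Big(\frac{|y-z|}l,\frac l{|y-z|}\Big)\Big\}^{\epsilon}
\]
is Lipschitz, with $\zeta\le1$ and $|\nabla\zeta|\le\epsilon\zeta/|y-z|$. Apply \eqref{eq:H} to $f\zeta$. The term containing $\nabla\zeta$ is at most half of the left-hand side, which is finite. Hence
\[
\int u\,\zeta^p\,|y-z|^{-p}\,dy\le(2K)^p\int\zeta^p\,d\mu.
\]
On $3Q$ we have $\zeta/|y-z|\gtrsim1/l$. Outside the annulus in the statement, $\zeta=L^{-\epsilon}$.
\end{proof}

\begin{lemma}\label{lem:count}
For $0<\tau\le1$, the family $\mc B_\tau$ of heavy cubes $Q\in\mc D$ with $a(Q)\ge\tau$ satisfies
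\[
\#\mc B_\tau\lesssim\tau^{-1}\log^2(2/\tau).
\]
\end{lemma}

\begin{proof}
Choose $L=2^\nu$, where $\nu$ is a positive integer with $\nu\lesssim\log(2/\tau)$, such that $C_2L^{-\epsilon}\le\tau/2$ and $2^L\delta\tau>1$. For $k\in\Z$ put
\[
\Lambda_k(z)=\log\big(\tau+\mu(B(z,2^k))\big).
\]
This is nondecreasing in $k$, with total increment at most $\log(1+1/\tau)$. We claim that if $Q\in\mc B_\tau$ has side $l=2^k$, then
\begin{equation}\label{eq:gain}
\int_{5Q}(\Lambda_{k+\nu}-\Lambda_{k-\nu})\,d\mu\gtrsim\tau.
\end{equation}

Consider the cubes $U_i=(3+2i/L)Q$ for $0\le i\le L$. Since $\mu(U_0)>\delta\tau$ and $\mu(U_L)\le1$, there is $i<L$ with $\mu(U_{i+1})\le2\mu(U_i)$. Let $z\in U_i$. Then $B(z,l/L)\subset U_{i+1}$, so $\mu(B(z,l/L))\le2\mu(U_i)$. By Lemma \ref{lem:annulus},
\[
\mu(B(z,Ll))-\mu(B(z,l/L))\ge\frac\tau{2C_2}.
\]
Using $\tau<\mu(U_i)/\delta$, we conclude that
\[
\Lambda_{k+\nu}(z)-\Lambda_{k-\nu}(z)\ge\log\Big(1+\frac{\tau/(2C_2)}{\tau+2\mu(U_i)}\Big)\gtrsim\frac\tau{\mu(U_i)}.
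\]
Integration over $U_i\subset5Q$ proves \eqref{eq:gain}.

The cubes $5Q$ of a given size have overlap at most $5^n$. Summing \eqref{eq:gain} and telescoping,
\[
\tau\,\#\mc B_\tau\lesssim\int\sum_{k\in\Z}(\Lambda_{k+\nu}-\Lambda_{k-\nu})\,d\mu\le2\nu\log(1+1/\tau).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{eq:stop}, a cube belongs to at most $n$ of the families $\mc Q_j$. Proposition \ref{prop:gehring} with $\eta_j\equiv1$, the bound $a(Q)\lesssim1$ and Lemma \ref{lem:count} give
\[
\|u\|_\sigma^\sigma\lesssim\sum_{Q\text{ heavy}}a(Q)^\sigma\lesssim\sum_{k\ge0}2^{-k\sigma}\,\#\mc B_{2^{-k}}\lesssim\sum_{k\ge0}2^{-k(\sigma-1)}(k+1)^2\lesssim1.
\]
This is \eqref{eq:S}.
\end{proof}

\section{Applications to Distance Functions}\label{sec:dist}

Corollary \ref{cor:dist} is immediate from Theorem \ref{thm:main}, since \eqref{eq:HS} and the local integrability of $d^\beta$ imply that of $d^{\beta q/p}$.

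For Theorem \ref{thm:imitate} we use the following known facts.
\begin{enumerate}
\item[(a)] On $\R^n$, the weight $|x|^{\beta/p}$ satisfies \eqref{eq:S} when $\beta>p-n$ \cite{CKN}.
\item[(b)] A nonempty set $E$ is median porous if and only if $\log d\in BMO$. For $\alpha>0$, we have $d^{-\alpha}\in A_\infty$ if and only if $\alpha<\mathrm{Mu}_\infty(E)$, and in that case $E$ is median porous \cite[Theorems 1.7 and 8.7]{PU}.
\item[(c)] For $0<\theta<1$, a weight $w$ belongs to $A_\infty$ if and only if $\ang w_Q\lesssim\ang{w^\theta}_Q^{1/\theta}$ for all cubes \cite{SW}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:imitate}]
(1) Multiplying $h$ by a constant does not change $S_2$, so we assume that $h$ is $\frac1{10}$-Lipschitz. Let $E$ be a maximal set for which the balls $B_a=B(a,h(a))$, $a\in E$, are pairwise disjoint. A bounded set meets only finitely many of them. Every ball $B(x,h(x))$ meets some $B_a$, which gives $d\le3h$. If $x\notin\frac12B_a$, then $h(x)\le3|x-a|$. Consequently,
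\begin{equation}\label{eq:dh}
d\approx h\ \text{ off }\bigcup_a\tfrac12B_a,\qquad\qquad h\approx h(a)\ \text{ and }\ d\approx|\cdot-a|\ \text{ on }B_a.
\end{equation}

In this proof, write $\omega^{(1)}=d^{\beta/p}$ and $\omega^{(2)}=h^{\beta/p}$. Since $\beta q/p>-n$, the $q$th powers of these weights have comparable integrals over each ball $\frac12B_a$.

Let $f\in\Lip_c(\R^n)$, and let $c_a$ be its mean over the annulus $B_a\setminus\frac12B_a$. Take cutoffs $\zeta_a\in\Lip_c(B_a)$ with $0\le\zeta_a\le1$, $\zeta_a=1$ on $\frac12B_a$ and $|\nabla\zeta_a|\lesssim1/h(a)$. Put $g_a=\zeta_a(f-c_a)$. By \eqref{eq:dh}, fact (a) and the Poincar\'e inequality on the annulus,
\[
\|\omega^{(i)}g_a\|_q\lesssim\|\omega^{(i)}\nabla g_a\|_p\lesssim\|\omega^{(i)}\nabla f\|_{L^p(B_a)}\qquad(i=1,2).
\]
Hence $\tilde f=f-\sum_ag_a\in\Lip_c(\R^n)$ satisfies
\[
\|\omega^{(i)}(f-\tilde f)\|_q+\|\omega^{(i)}\nabla\tilde f\|_p\lesssim\|\omega^{(i)}\nabla f\|_p.
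\]
The function $\tilde f$ is constant on each ball $\frac12B_a$. Therefore $\|\omega^{(1)}\tilde f\|_q\approx\|\omega^{(2)}\tilde f\|_q$ and $\|\omega^{(1)}\nabla\tilde f\|_p\approx\|\omega^{(2)}\nabla\tilde f\|_p$. It follows that $S_1\lesssim1+S_2$ and $S_2\lesssim1+S_1$.

(2) Apply (1) to $h=\min(1,e^{-x_1})$. Each set $\{h^\beta>\lambda\}$ is empty, a half-space or $\R^n$. Minkowski's inequality and the Sobolev inequality in half-spaces give
\[
\big\||f|^ph^\beta\big\|_\sigma\le\int_0^\infty\big\||f|^p\big\|_{L^\sigma(\{h^\beta>\lambda\})}\,d\lambda\lesssim\int|\nabla f|^ph^\beta.
\]
So \eqref{eq:HS} holds. By \eqref{eq:dh}, the mean of $\log d$ over $[-R,0)\times[0,R)^{n-1}$ is bounded below for $R\ge1$. Its mean over the adjacent cube $[0,R)^n$ is at most $C-R/2$. Thus $\log d\notin BMO$, and $E$ is not median porous by (b).

(3) Let $\Sigma$ be the union of the spheres $|x|=2^k$, $k\ge1$. Apply (1) to $h=(1+\dist(\cdot,\Sigma))^{p/\beta}$, which is Lipschitz because $\beta<0$. Then $\omega^{(2)}$ is a constant multiple of $1+\dist(\cdot,\Sigma)$. Let $f$ equal $1$ on $B(0,2^k)$ and decrease linearly to $0$ on $\partial B(0,2^k+1)$. Then
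\[
\|\omega^{(2)}f\|_q\approx2^{kn/p},\qquad\|\omega^{(2)}\nabla f\|_p\approx2^{k(n-1)/p}.
\]
So $S_2=\infty$, and \eqref{eq:HS} fails.

By (b) and (c), it remains to prove that $\omega=\omega^{(1)}$ satisfies $\ang{\omega^q}_Q^{1/q}\lesssim\ang\omega_Q$. Suppose first that $Q$ meets a ball $\frac12B_a$ and has diameter less than $h(a)/2$. Then $\omega^q\approx|\cdot-a|^{\beta q/p}$ on $Q$. This power is an $A_1$ weight, so the inequality holds. Otherwise, every ball $\frac12B_a$ that meets $Q$ lies in a fixed dilate $CQ$, and
\[
\ang{\omega^q}_Q^{1/q}\lesssim\sup_{CQ}\omega^{(2)}\lesssim\ang{\omega^{(2)}}_Q\lesssim\ang\omega_Q.
\]
The second inequality holds because $\Sigma$ is porous, and the third because $d\le3h$ and $\beta<0$.
\end{proof}

\section{Fractional Hardy--Sobolev Inequalities}\label{sec:frac}

In this section we write $q$ for $q_s$, and $T(Q)=\|\omega\tau_Q\|_p$. We first show that \eqref{eq:tails} forces $T$ to grow geometrically, although $\omega$ need not be doubling.

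\begin{lemma}\label{lem:growth}
Assume \eqref{eq:tails}, and suppose that $0<T(Q)<\infty$ for all $Q$. Let $Q_j$ be the dyadic cube of side $2^j$ containing a point $x$, and put $T_j=T(Q_j)$. There is $\epsilon>0$, independent of $x$, such that $T_j\lesssim2^{-\epsilon(k-j)}T_k$ for $j\le k$.
\end{lemma}

\begin{proof}
Let $R_i=\{2^{i-1}\le|y-x|<2^i\}$ and $e_i=2^{-is}\|\omega\|_{L^p(R_i)}$. Then
\begin{equation}\label{eq:T}
T_j^p\approx\sum_{i\le j}2^{-(j-i)sp}e_i^p+\sum_{i>j}2^{-(i-j)np/t}e_i^p.
\end{equation}
H\"older's inequality gives $e_i\lesssim\|\omega\|_{L^q(R_i)}$. By \eqref{eq:tails}, therefore, $\sum_{i\le k}e_i^q\lesssim T(3Q_k)^q\approx T_k^q$. For $j\le k$, \eqref{eq:T} implies, with some $c>0$,
\[
T_j^p\lesssim\sum_{i\le k}2^{-c|i-j|}e_i^p+2^{-c(k-j)}T_k^p.
\]
By Young's inequality in $\ell^{q/p}$, the sums $Z_k=\sum_{j\le k}T_j^q$ satisfy $Z_k\le CT_k^q$. Hence $Z_{k-1}\le(1-1/C)Z_k$, and the lemma follows.
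\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
A smooth bump $f$ that equals $1$ on $Q$ and is supported in $2Q$ satisfies $Df\lesssim\tau_Q$. This proves that \eqref{eq:tails} is necessary.

Now assume \eqref{eq:tails} with $\omega\not\equiv0$. Let $f\in\Lip_c(\R^n)$ be nonzero, with $N=\|\omega Df\|_p<\infty$. Put $o(Q)=\ang{|f-\ang f_Q|^t}_Q^{1/t}$. For every $y\in\R^n$,
\[
o(Q)^t\lesssim\fint_Q|f(z)-f(y)|^t\,dz\lesssim\tau_Q(y)^{-t}\int_Q\frac{|f(z)-f(y)|^t}{|y-z|^{n+st}}\,dz.
\]
Thus $\sum_Q(o(Q)\tau_Q)^t\lesssim(Df)^t$ for any family of disjoint cubes. Let $m=\max(p,t)$, so that $m<q$. Minkowski's inequality gives, for such a family,
\begin{equation}\label{eq:osc}
\sum_Q\big(o(Q)T(Q)\big)^m\lesssim N^m.
\end{equation}
Some cube has $o(Q)>0$, and any two functions $\tau_Q$ are comparable. So $N>0$ and $0<T(Q)<\infty$ for all $Q$.

Put $\theta=q/m-1>0$. For a small $\delta>0$, call a dyadic cube \emph{selected} if
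\[
o(Q)\ge\delta\,(T(Q)/N)^\theta.
\]
Suppose that $x$ lies in no selected cube. Telescoping along the cubes $Q_j\ni x$ and using \eqref{eq:osc} and Lemma \ref{lem:growth},
\[
|f(x)|\lesssim\sum_{j\in\Z}o(Q_j)\lesssim\sum_{j\in\Z}\min\big\{\delta(T_j/N)^\theta,\ N/T_j\big\}\lesssim\delta^{1/(1+\theta)}.
\]
We fix $\delta$ so small that this forces $|f(x)|<1$. A selected cube has $T(Q)\lesssim N$ by \eqref{eq:osc}, so by Lemma \ref{lem:growth} it lies in a maximal one. The maximal selected cubes are disjoint and cover $\{|f|\ge1\}$. Summing over them,
\begin{equation}\label{eq:weakfrac}
\int_{\{|f|\ge1\}}\omega^q\lesssim\sum_QT(Q)^{m+\theta m}\lesssim N^{\theta m}\sum_Q\big(o(Q)T(Q)\big)^m\lesssim N^q.
\end{equation}

We finish with Maz'ya's truncation method (see \cite{DIV} for its fractional form). The functions $f_k=\min((|f|-2^k)_+,2^k)$ satisfy $\sum_k(Df_k)^t\le(Df)^t$. Apply \eqref{eq:weakfrac} to $2^{-k}f_k$. Since $q\ge p$ and $q\ge t$,
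\[
\|\omega f\|_q^q\lesssim\sum_k2^{kq}\int_{\{|f|\ge2^{k+1}\}}\omega^q\lesssim\sum_k\|\omega Df_k\|_p^q\le\Big\|\omega\Big(\sum_k(Df_k)^q\Big)^{1/q}\Big\|_p^q\le N^q.\qedhere
\]
\end{proof}

\begin{remark}
With $\omega=d^{\beta/p}$, Theorem \ref{thm:frac} characterizes the critical fractional Hardy--Sobolev inequality by integrals of powers of $d$, for every closed set $E$ such that $d^{\beta q_s/p}$ is locally integrable. By fact (c) of Section \ref{sec:dist}, condition \eqref{eq:tails} holds whenever $\omega^{q_s}\in A_\infty$. Hence, for $\beta<0$ and $t<q_s$, the hypothesis $\mathrm{Mu}_\infty(E)>-\beta q_s/p$ alone gives the conclusion of \cite[Theorem 10.8(b)]{PU}, and the second hypothesis there can be removed. For the first-order inequality the corresponding hypothesis cannot be removed, by Theorem \ref{thm:imitate}(3).
\end{remark}

\end{document}
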